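\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\textbf{Two-sided broken replica bounds for mean field spin glasses along Hamilton-Jacobi trajectories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hamilton-Jacobi description of the Sherrington-Kirkpatrick model, the solutions with finitely many steps of replica symmetry breaking (RSB) arise by discarding a potential. We bound what is discarded, for any number of steps, temperature and external field, by an explicit integral that involves only the trial solution. Each RSB upper bound on the pressure thus comes with a lower bound.

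At the physical point of the spin glass phase, the distance between the two bounds is at most a constant times the true error, uniformly in the number of steps, provided the extreme weights of the order parameter stay away from zero. An optimized version has this property for every trial order parameter of every mixed $p$-spin model. In zero field the replica symmetric solution already gives a lower bound that contains the leading full RSB correction near the critical point. At zero temperature it shows that the Parisi constant is at least $4\sqrt{2\pi}/\Gamma(1/4)^2=0.76275\ldots$, against the numerical value $0.76317$.
\end{abstract}

\section{Introduction}

The Sherrington-Kirkpatrick (SK) model \cite{sk} is the reference example of a disordered system whose equilibrium is organized on infinitely many levels. Parisi reached its solution through a sequence of approximations with finitely many steps of replica symmetry breaking \cite{parisi}. Guerra proved that each of them bounds the pressure from above \cite{guerra}, and Talagrand proved that their infimum is exact \cite{tala}.

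Barra, Di Biasio and Guerra \cite{bdg} gave this sequence a mechanical form. The interpolating pressure obeys a Hamilton-Jacobi equation in $K+1$ dimensions, with a potential made of overlap variances, and the RSB solutions are the free motions obtained by dropping the potential. They argue that the neglected term weakens as $K$ grows, but give no estimate of it.

Much has been learned since. The Parisi functional is strictly convex \cite{ac}. The limiting pressure solves a Hamilton-Jacobi equation in infinite dimension \cite{mourrat,mp,cm}. The SK order parameter is supported on an interval \cite{lop0,lop1}. Numerical work indicates that the error of the best approximation with $K$ steps decays like $K^{-4}$ \cite{oss}. None of this says how far a \emph{given} trial solution is from the truth.

The closest result on that question is Mourrat's RSB lower bound \cite[Theorem 3]{uninv}, also used in \cite{pei}. It bounds the error by the first variation of the Parisi functional. As we show below for the replica symmetric solution, this estimate has the wrong order both near the critical point and at low temperature.

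In this paper we prove the estimate
\[
0\le \bar\alpha-\alpha\le \frac12\int_0^\infty\chi(s)\Big(1-\sqrt{\Lambda(s)}\Big)^2ds .
\]
Here $\bar\alpha$ is the free solution and $\alpha$ is the true pressure. The function $\chi$ is the susceptibility of the trial solution, and $\Lambda$ is its replicon parameter, truncated from below. The error is therefore controlled by the squared deviation from marginal stability. The constant $1/2$ is optimal, and the right side is comparable to the true error uniformly in $K$.

We start from the control representation of the Parisi functional \cite{ac,jt}, in the martingale form given by Mourrat \cite{uninv}. The new step is to run the optimal martingale of the trial solution on a different clock and to compute the cost exactly. The idea that a martingale with prescribed variance yields a lower bound on the energy comes from the algorithms of Montanari \cite{mont} and of El Alaoui, Montanari and Sellke \cite{ams}.

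Section 2 recalls the model and its free trajectories, and Section 3 proves the bound. Sections 4 and 5 apply it to the annealed and replica symmetric solutions. Section 6 establishes its sharpness, Section 7 treats mixed $p$-spin models, and Section 8 contains the conclusions. A stability estimate is proved in the Appendix.

\section{The Sherrington-Kirkpatrick model and its free trajectories}

Fix $K\ge2$, a field $h\ge0$ and parameters $0=m_1<m_2<\dots<m_K=1$. Put $w_a=m_{a+1}-m_a$; sums involving $w_a$ run over $1\le a\le K-1$. As in \cite{bdg}, $K=2$ is the replica symmetric case and $K=3$ has one step of breaking. For $t\ge0$ and $\mathbf x\in[0,\infty)^K$, with independent standard Gaussian $J$'s, let
\[
Z_K=\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\sqrt{\tfrac tN}\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_i\Big(h+\sum_{a=1}^K\sqrt{x_a}J_i^a\Big)\sigma_i\Big),
\qquad Z_{a-1}^{m_a}=E_aZ_a^{m_a},
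\]
where $E_a$ averages over $J^a$ and the last step means $\log Z_0=E_1\log Z_1$. Set $\alpha_N(t,\mathbf x)=N^{-1}\E\log Z_0$. The SK pressure is the value at $t=\beta^2$, $\mathbf x=0$.

With the generalized averages $\langle\cdot\rangle_a$ of \cite{guerra,bdg} and the overlap $q_{12}$, one has \cite[Appendix]{bdg}
\begin{equation}\label{stream}
\partial_t\alpha_N=\frac14\Big(1-\sum_aw_a\langle q_{12}^2\rangle_a\Big),\qquad
\partial_{x_a}\alpha_N=\frac12\Big(1-\sum_{b\ge a}w_b\langle q_{12}\rangle_b\Big).
\end{equation}
The potential of the resulting Hamilton-Jacobi equation is
\[
V_N=\frac12\sum_aw_a\big(\langle q_{12}^2\rangle_a-\langle q_{12}\rangle_a^2\big).
\]

\subsection*{The one-body problem}

A \emph{path} is a bounded nondecreasing function $Q:[0,1)\to[0,\infty)$. Its order parameter is $m(s)=|\{u:Q(u)\le s\}|$. For $T\ge\sup Q$, solve the Parisi equation
\[
\partial_sf+\tfrac12\big(f''+m(s)f'^2\big)=0,\qquad f(T,z)=\log\cosh z,
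\]
and put $\psi(Q)=T/2-f(0,h)$. With a Brownian motion $W$, let
\[
dX_s=m(s)f'(s,X_s)\,ds+dW_s,\quad X_0=h,\qquad M_s=f'(s,X_s),\qquad n_s=f''(s,X_s),
\]
\[
q(s)=\E M_s^2,\qquad \chi(s)=\E n_s,\qquad \lambda(s)=\E n_s^2 .
\]
None of $\psi$, $q$, $\chi$, $\lambda$ depends on $T$, so the last three are defined for all $s\ge0$.

We use the following standard facts \cite{ac,acprop,jt}. The spatial derivatives of $f$ are bounded, with $|f'|\le1$ and $0<f''\le1$. They depend continuously on $m$ in $L^1$. Moreover $dM_s=n_s\,dW_s$, and
\begin{equation}\label{ode}
q'=\lambda,\qquad \chi'=-m\lambda,\qquad \lambda'=\E\big[f'''(s,X_s)^2-2m\,n_s^3\big].
\end{equation}
For $s\ge\sup Q$ we have $n_s=1-M_s^2$, so $\chi=1-q$. Since $\chi^2\le\lambda\le\chi$, it follows that $\chi'\le-\chi^2$ there, and
\begin{equation}\label{decay}
\lambda(s)\le\chi(s)\le (s-\sup Q)^{-1},\qquad s>\sup Q .
\end{equation}

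A vector $Q_1\le\dots\le Q_{K-1}$ is identified with the path equal to $Q_a$ on $[m_a,m_{a+1})$. For such a path the Cole-Hopf transformation expresses $q,\chi,\lambda$ as nested Gaussian integrals. Formula (\ref{stream}) at $t=0$ reads $\partial\psi/\partial Q_a=\frac12w_aq(Q_a)$.

\subsection*{Free trajectories}

Let $y_a=x_1+\dots+x_a$, and let $y$ be the path with levels $y_1,\dots,y_{K-1}$. For $t>0$ put
\[
\cP(Q)=\log2+\frac t4+\frac{y_K}2-\psi(Q)+\frac1{4t}\int_0^1(Q-y)^2du .
\]
The Parisi formula for this model \cite{mp}, \cite[Theorem 1.1]{cm} states that
\begin{equation}\label{parisi}
\alpha(t,\mathbf x):=\lim_{N\to\infty}\alpha_N(t,\mathbf x)=\inf\{\cP(Q):\ Q-y\text{ is a path}\}.
\end{equation}

A free trajectory through $(t,\mathbf x)$ is a solution of the self-consistency equations
\begin{equation}\label{sc}
Q_a=y_a+t\bar q_a,\qquad \bar q_a=q(Q_a),\qquad a=1,\dots,K-1 .
\end{equation}
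One exists by Brouwer's theorem, and we do not need uniqueness. The corresponding free solution is $\bar\alpha=\cP(Q)$. The trajectory itself is the line $y_a(t')=Q_a-t'\bar q_a$, $0\le t'\le t$, with $x_K$ fixed. Integrating (\ref{stream}) along it gives Guerra's sum rule
\begin{equation}\label{sum}
\bar\alpha-\alpha_N=\frac14\int_0^t\sum_aw_a\big\langle(q_{12}-\bar q_a)^2\big\rangle_a\,dt'\ \ge\ \frac12\int_0^tV_N\,dt'\ \ge0 .
\end{equation}

\section{A reverse bound through a change of time}

Fix a free trajectory. Put $Q_0=0$, $\Delta_a=[Q_{a-1},Q_a)$ for $a<K$, and $\Delta_K=[Q_{K-1},\infty)$. By (\ref{ode}) and (\ref{sc}),
\[
\int_{\Delta_1}t\lambda=|\Delta_1|-x_1-tq(0),\qquad \int_{\Delta_a}t\lambda=|\Delta_a|-x_a\quad(1<a<K).
\]
So for each $a<K$ there is $\ell_a\in[0,1]$ with $\int_{\Delta_a}\max(t\lambda,\ell_a)=|\Delta_a|$. Put $\ell_K=1$ and define
\begin{equation}\label{D}
\Lambda(s)=\max\big(t\lambda(s),\ell_a\big)\ \text{ on }\Delta_a,\qquad
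\cD=\frac12\int_0^\infty\chi(s)\Big(1-\sqrt{\Lambda(s)}\Big)^2ds .
\end{equation}
By (\ref{decay}), $\Lambda=1$ beyond $Q_{K-1}+t$. At $\mathbf x=0$ we simply have $\Lambda=t\lambda$ on $[Q_1,Q_{K-1})$, and also on $[0,Q_1)$ if $h=0$.

\begin{theorem}\label{main}
For every $K$, all parameters $m_a$, $h$, $t>0$, $\mathbf x$, and every free trajectory through $(t,\mathbf x)$,
\[
\bar\alpha-\cD\le\alpha(t,\mathbf x)\le\bar\alpha,\qquad\qquad \limsup_{N\to\infty}\int_0^tV_N\,dt'\le2\cD .
\]
In particular the free solution is exact if $t\lambda(s)\le1$ for all $s$.
\end{theorem}

The proof uses a variational description of $\psi$. Let $I$ be the Legendre transform of $\log\cosh$. Let $R$ be a martingale with values in $[-1,1]$, in a filtration for which $W$ is a Brownian motion. For $T\ge\sup Q$, define $\cG(Q,R)$ by
\begin{equation}\label{gap}
-\psi(Q)=\cG(Q,R)+\E\big[R_T(h+W_T)-I(R_T)\big]-\frac T2+\frac12\int_0^1\!du\int_{Q(u)}^T\E R_s^2\,ds .
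\end{equation}

\begin{lemma}\label{stab}
One has $\cG(Q,M)=0$ and $\ \E(R_T-M_T)^2\le2(1+Te^{2T})\,\cG(Q,R)$.
\end{lemma}

That $\cG\ge0$, with equality at $M$, is due to Mourrat \cite[Lemma 2.2]{uninv}. The quantitative form is proved in the Appendix.

A \emph{clock} is an absolutely continuous increasing bijection $\tau$ of $[0,\infty)$. Given $Q$ and $\tau$, write $\tilde q=q\circ\tau^{-1}$.

\begin{proposition}\label{clock}
For any two paths $Q,Q'$ and any clock $\tau$, with $q$ and $\chi$ computed from $Q$,
\[
\psi(Q')-\psi(Q)\le\frac12\int_0^\infty\chi\,(1-\sqrt{\tau'})^2ds+\frac12\int_0^1\!du\Big[\int_Q^{\tau(Q)}\big(q(Q)-\tilde q(r)\big)dr+\int_Q^{Q'}\tilde q(r)\,dr\Big].
\]
\end{proposition}

\begin{proof}
Take $T\ge\sup Q$ with $\tau(T)\ge\sup Q'$, and define
\[
\tilde M_{\tau(s)}=M_s,\qquad \tilde W_{\tau(s)}=\int_0^s\sqrt{\tau'}\,dW .
\]
In the time-changed filtration $\tilde M$ is a martingale, and $\tilde W$ is a Brownian motion by L\'evy's theorem. Also
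\[
\E\tilde M_r^2=\tilde q(r),\qquad \E[\tilde M_{\tau(T)}\tilde W_{\tau(T)}]=\int_0^T\chi\sqrt{\tau'},\qquad \E[M_TW_T]=\int_0^T\chi .
\]
Apply (\ref{gap}) to $(Q',\tilde M,\tilde W)$ with horizon $\tau(T)$, where $\cG\ge0$, and to $(Q,M,W)$, where $\cG=0$. The terms containing $h$ and $I$ are the same in both. Put $\delta(s)=\tau(s)-s$. Since $\int_{\tau(Q)}^{\tau(T)}\tilde q=\int_Q^Tq\tau'$, subtraction gives
\[
\psi(Q')-\psi(Q)\le\int_0^T\chi(1-\sqrt{\tau'})+\frac{\delta(T)}2+\frac12\int_0^1\!du\Big[\int_{\tau(Q)}^{Q'}\tilde q-\int_Q^Tq\delta'\Big].
\]
Now integrate by parts twice, using (\ref{ode}), $\delta(0)=0$ and $\chi(T)=1-q(T)$:
\[
\int_0^T\chi\delta'=\chi(T)\delta(T)+\int_0^1\!du\int_Q^Tq'\delta=\delta(T)-\int_0^1\!du\Big[q(Q)\delta(Q)+\int_Q^Tq\delta'\Big].
\]
Use this to eliminate $\delta(T)$. The coefficient of $\chi$ becomes $1-\sqrt{\tau'}+\frac12(\tau'-1)=\frac12(1-\sqrt{\tau'})^2$. The bracket becomes $q(Q)\delta(Q)+\int_{\tau(Q)}^{Q'}\tilde q$, which is the one in the statement.
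\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau(s)=\int_0^s\Lambda$. The choice of the $\ell_a$ gives $\tau(Q_a)=Q_a$ for every $a<K$, so the first integral in the bracket of Proposition \ref{clock} vanishes. Hence, for every path $Q'$,
\[
\cP(Q)-\cP(Q')\le\cD+\frac12\sum_a\int_{m_a}^{m_{a+1}}\!du\int_{Q_a}^{Q'(u)}\Big(\tilde q(r)-\frac{r-y_a}t\Big)dr .
\]
The integrand is nonincreasing in $r$, because $\tilde q'=(\lambda/\Lambda)\circ\tau^{-1}\le1/t$. It vanishes at $r=Q_a$ by (\ref{sc}). Each inner integral is therefore nonpositive, on either side of $Q_a$, and (\ref{parisi}) gives $\bar\alpha-\alpha\le\cD$.

The upper bound on $\alpha$ and the bound on the potential follow from (\ref{sum}). If $t\lambda\le1$ everywhere, we may take all $\ell_a=1$, and then $\cD=0$.
\end{proof}

From now on $\mathbf x=0$.

\section{Annealed free energy}

For $h=0$ and $K=2$ there is the motionless trajectory $Q_1=0$. It gives the annealed value $\bar\alpha=\log2+t/4$, which is the case $K=1$ of \cite{bdg}. Here $m\equiv1$, so
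\[
\chi(s)=e^{-s/2}\,\E\sech W_s,\qquad\lambda(s)=e^{-s/2}\,\E\sech^3W_s ,
\]
and Theorem \ref{main} reads
\[
\alpha\ge\log2+\frac t4-\frac12\int_0^\infty\chi\,\big(\sqrt{t\lambda}-1\big)_+^2\,ds .
\]
For $t\le1$ this recovers the exactness of annealing \cite{alr}.

Now let $t=1+2\varepsilon$ with $\varepsilon\downarrow0$. The function $\lambda$ is decreasing and equals $1-2s+O(s^2)$, so $\cD=\varepsilon^3/6+O(\varepsilon^4)$. On the other hand, the constant path $Q\equiv\varepsilon$ has
\[
\cP=\log2+\frac t4-\frac{\varepsilon^2}4+\frac{\varepsilon^3}3+\frac{\varepsilon^2}{4t}+O(\varepsilon^4)=\bar\alpha-\frac{\varepsilon^3}6+O(\varepsilon^4).
\]
Thus $(\bar\alpha-\alpha)/\cD\to1$, and the constant $1/2$ in (\ref{D}) cannot be lowered.

\section{$K=2$, Replica symmetric free energy}

Let $g$ be a standard Gaussian, and let $Q=t\bar q$ with $\bar q=\E\tanh^2(h+\sqrt Qg)$. Then
\[
\bar\alpha=\E\log2\cosh(h+\sqrt Qg)+\frac t4(1-\bar q)^2 .
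\]
On $[0,Q]$ we have $\chi=1-\bar q$ and
\[
\lambda(s)=\E\big[\sech^2(h+z_1)\sech^2(h+z_2)\big],
\]
where $z_1,z_2$ are centered Gaussians with variance $Q$ and covariance $s$. The number $t\lambda(Q)$ is the de Almeida-Thouless parameter.

Take $h=0$, $t>1$ and the solution with $\bar q>0$. On $[0,Q)$ the function $\Lambda=t\lambda$ has mean one, so this interval contributes $(1-\bar q)\int_0^Q(1-\sqrt{t\lambda})$ to $\cD$. Beyond $Q$ we have $\chi'=-\lambda$, so the remaining contribution is at most $\frac t2\int_Q^\infty\chi\lambda=\frac t4(1-\bar q)^2$. Therefore
\begin{equation}\label{rs}
\alpha\ge\E\log2\cosh(\sqrt Qg)-(1-\bar q)\int_0^Q\Big(1-\sqrt{t\lambda(s)}\Big)ds .
\end{equation}

The Parisi constant is
\[
P_*=\lim_{N\to\infty}N^{-3/2}\,\E\max_\sigma\sum_{i<j}J_{ij}\sigma_i\sigma_j=\lim_{t\to\infty}\alpha/\sqrt t\qquad(h=0).
\]

\begin{corollary}\label{gs}
$\displaystyle P_*\ge\frac2\pi\int_0^1\frac{d\rho}{(1-\rho^2)^{1/4}}=\frac{4\sqrt{2\pi}}{\Gamma(1/4)^2}=0.76275\ldots$
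\end{corollary}

\begin{proof}
As $t\to\infty$ we have $Q\to\infty$, because $\E\tanh^2(\sqrt Qg)/Q=1/t$. Hence $\bar q\to1$ and
\[
\sqrt Q\,(1-\bar q)=\sqrt Q\,\E\sech^2(\sqrt Qg)\to\sqrt{2/\pi}.
\]
Divide (\ref{rs}) by $\sqrt t$. The first term and $(1-\bar q)Q/\sqrt t$ both tend to $\sqrt{2/\pi}$, so they cancel. What remains is $\sqrt Q(1-\bar q)\int_0^1\sqrt{Q\lambda(\rho Q)}\,d\rho$.

The function $\sqrt Q\sech^2(\sqrt Q\,\cdot)$ tends to twice the Dirac mass at $0$. So for $\rho<1$ we have $Q\lambda(\rho Q)\to2/(\pi\sqrt{1-\rho^2})$. Fatou's lemma gives the inequality. The integral equals $\frac12B(\frac12,\frac34)$, and $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$ gives the closed form.
\end{proof}

The numerical value of $P_*$ is $0.76317$ \cite{oss}. The best earlier lower bound in closed form known to us is $2/\pi=0.6366\ldots$ \cite{alr}. The martingale behind Corollary \ref{gs} is the conditional expectation of the sign of a Brownian endpoint, as in Bass's embedding \cite{bass}.

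For comparison, the bound of \cite[Theorem 3]{uninv} corresponds to the clock $\tau(s)=s$. In the present case the gap it leaves is at least
\begin{equation}\label{fw}
\frac1{2t}\int_0^Q\big(r-tq(r)\big)dr .
\end{equation}
Since $q(\rho Q)\to\frac2\pi\arcsin\rho$, this is asymptotic to $\frac t2(\frac2\pi-\frac12)$. It is of order $\beta^2$, while $\alpha$ is of order $\beta$.

\section{Properties of the bounds for general $K$}

Let $Q^*$ be the Parisi minimizer, and mark its one-body quantities with a star. Its law on $[0,t]$ is the Parisi measure. This measure is carried by the maximizers on $[0,t]$ of
\[
U^*(r)=\int_0^r\big(q^*(s)-s/t\big)ds ,
\]
see \cite[Theorem 2]{uninv}. For a path $Q$ with values in $[0,t]$, put $\cE=\cP(Q)-\alpha$. Applying (\ref{gap}) with $R=M^*$ to both $Q$ and $Q^*$ gives
\begin{equation}\label{split}
\cE=\cG(Q,M^*)+\frac12\int_0^1\big(\max U^*-U^*(Q)\big)du ,
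\end{equation}
and both terms are nonnegative. By It\^o's isometry,
\[
\E(M_T-M_T^*)^2=(M_0-M_0^*)^2+\int_0^T\E(n_s-n_s^*)^2ds .
\]
Lemma \ref{stab} and the triangle inequality in $L^2$ then show that, for $T\ge\max(\sup Q,\sup Q^*)$,
\begin{equation}\label{close}
\int_0^T\big(\sqrt\lambda-\sqrt{\lambda^*}\big)^2ds\ \le\ 2(1+Te^{2T})\,\cE,\qquad
\sup_{[0,T]}\big(\sqrt q-\sqrt{q^*}\big)^2\ \le\ 2(1+Te^{2T})\,\cE .
\end{equation}

In the rest of this section the Parisi measure is not a point mass. This means $t>1$ if $h=0$, and a point below the de Almeida-Thouless line if $h>0$. We use two results of Lopatto.

\begin{itemize}
\item[(L1)] The support of the Parisi measure is an interval $[Q_-,Q_+]$, with no atoms in the interior and an atom at $Q_+$. If $h>0$ there is also an atom at $Q_-$. If $h=0$, then $Q_-=0$ and it carries no atom. See \cite[Theorem 1.1]{lop1} and \cite{lop0}.
\item[(L2)] Let $h>0$, and let $s$ be interior to an interval on which an order parameter is constant. If $q(s)\le s\lambda(s)$ and $\lambda'(s)=0$, then $\lambda''(s)>0$. See \cite[Theorem 2.3]{lop1}.
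\end{itemize}

They imply
\begin{equation}\label{marg}
t\lambda^*=1\ \text{ on }[Q_-,Q_+],\qquad t\lambda^*\le1\ \text{ everywhere}.
\end{equation}
Indeed, $tq^*(s)=s$ on the support, which gives the first claim. For the second, let $h>0$, in either phase. Then $t\lambda^*\le1$ on the support \cite[Lemma 2.2]{lop1}, and $\lambda^*$ increases on $[0,Q_-]$ by (\ref{ode}). If $\max\lambda^*>1/t$, then by (\ref{decay}) the maximum is attained at some $s>Q_+$. At that point $q^*(s)\le Q_+/t+(s-Q_+)\lambda^*(s)\le s\lambda^*(s)$, which contradicts (L2). The case $h=0$ follows by letting $h\downarrow0$, since the minimizer is unique and hence continuous in $h$.

\begin{theorem}\label{eff}
For every $\eta>0$ there is $C=C(t,h,\eta)$ with the following property. Let $K$ be arbitrary, with $w_{K-1}\ge\eta$ and, if $h>0$, also $w_1\ge\eta$. Then every solution of (\ref{sc}) at $\mathbf x=0$ satisfies
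\[
\cD/C\ \le\ \bar\alpha-\alpha\ \le\ \cD .
\]
\end{theorem}

\begin{proof}
Since $Q_{K-1}\le t$, we have $\Lambda=1$ beyond $2t$, and $\cD$ is bounded in terms of $t$. So we may assume that $\cE=\bar\alpha-\alpha$ is small. We use (\ref{close}) with $T=2t$, and $\chi\le1$.

\emph{The set where $\Lambda>1$.} There $\Lambda=t\lambda$, and (\ref{marg}) gives $0<\sqrt\Lambda-1\le\sqrt t(\sqrt\lambda-\sqrt{\lambda^*})$. This set contributes at most $C\cE$.

\emph{The interval $[Q_1,Q_{K-1})$, extended down to $0$ if $h=0$.} There $\Lambda=t\lambda$. With $v=1-t\lambda^*\ge0$,
\[
(1-\sqrt\Lambda)^2\le2t\big(\sqrt\lambda-\sqrt{\lambda^*}\big)^2+2v^2 .
\]
The first term is handled by (\ref{close}). The function $v$ vanishes on $[Q_-,Q_+]$ and is Lipschitz, say with constant $L$. For $s>Q_+$ this gives
\[
\frac{v(s)^2}{2L}\le\int_{Q_+}^sv=s-tq^*(s)=-t\,U^{*\prime}(s).
\]
If $Q_{K-1}>Q_+$, it follows from (\ref{split}) that
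\[
\int_{Q_+}^{Q_{K-1}}v^2\le2Lt\big(\max U^*-U^*(Q_{K-1})\big)\le4Lt\,\cE/\eta .
\]
If $h>0$ and $Q_1<Q_-$, the same argument applies on $[Q_1,Q_-]$, using $w_1\ge\eta$.

\emph{The part of $\Delta_1$ where $\Lambda<1$, for $h>0$.} Since $\Lambda$ has mean one on $\Delta_1$, (\ref{marg}) and (\ref{close}) give
\[
A:=\int_{\Delta_1}(1-\Lambda)_+=\int_{\Delta_1}(t\lambda-1)_+\le t\int_0^t|\lambda-\lambda^*|\le C\sqrt\cE .
\]
Also $\int_{\Delta_1}(\ell_1-t\lambda)_+=tq(0)$, so $\Lambda=\ell_1$ on a set of measure at least $tq(0)$. Hence $A\ge(1-\ell_1)\,tq(0)$, and
\[
\int_{\Delta_1}\big(1-\sqrt\Lambda\big)_+^2\le(1-\ell_1)A\le\frac{A^2}{tq(0)} .
\]
For small $\cE$, (\ref{close}) gives $q(0)\ge q^*(0)/2>0$. So this part also contributes at most $C\cE$.

These sets cover $\{\Lambda\ne1\}$, because $\Lambda\ge1$ on $\Delta_K$.
\end{proof}

In particular the lower bounds converge as fast as the upper bounds. The order $K^{-4}$, expected for the latter since \cite{parisi,oss}, therefore holds for the whole enclosure.

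\begin{corollary}
For every large $K$ there are parameters $m_a$ and a solution of (\ref{sc}) at $\mathbf x=0$ with $\cD\le C(t,h)K^{-4}$. Hence $\alpha=\sup(\bar\alpha-\cD)$, the supremum being over all finite-step solutions.
\end{corollary}

\begin{proof}
Keep the end atoms of the Parisi measure. Cut the rest into intervals of length and mass $O(1/K)$, and collapse each one to its barycenter, so as to have $K-1$ atoms in all. Call the resulting path $Q$. The function $G(s)=\int_0^s(m-m^*)$ vanishes at the ends of these intervals and outside them, and it is $O(K^{-2})$.

The last term of (\ref{split}) vanishes, so (\ref{gap}) and (\ref{close}) give
\[
\cE\le\cG(Q,M^*)+\cG(Q^*,M)=\frac12\int_0^t(m-m^*)(q-q^*)=-\frac12\int_0^tG\,(\lambda-\lambda^*)\le CK^{-2}\sqrt\cE .
\]
Thus $\cE\le CK^{-4}$.

Now keep the weights and minimize $\cP$ over $0\le Q_1\le\dots\le Q_{K-1}\le t$. This does not increase $\cE$. Moving a block of equal levels, and using $\partial\cP/\partial Q_a=\frac12w_a(Q_a/t-q(Q_a))$, shows that the minimizer solves (\ref{sc}). Indeed no block lies at $t$, because $q<1$, and a block can lie at $0$ only if $q(0)=0$. The end weights do not depend on $K$, so Theorem \ref{eff} applies.
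\end{proof}

Near the critical point the lower bound is asymptotically exact already for $K=2$. It captures the leading correction predicted by full replica symmetry breaking \cite{parisi,cr}.

\begin{proposition}\label{crit}
Let $h=0$ and $t=1+2\varepsilon$, and take the replica symmetric solution with $\bar q>0$. As $\varepsilon\downarrow0$,
\[
\cD=\frac2{45}\varepsilon^5+O(\varepsilon^6),\qquad \alpha=\bar\alpha-\cD+O(\varepsilon^6).
\]
\end{proposition}

\begin{proof}
From $Q/t=Q-2Q^2+O(Q^3)$ we get $Q=\varepsilon+O(\varepsilon^2)$. On $[0,Q]$ we have $f'''(s,z)=-2z+O(|z|^3+Q|z|)$, so $\lambda'=4s+O(Q^2)$. Since $t\lambda$ has mean one there,
\begin{equation}\label{parab}
t\lambda(s)-1=2s^2-\tfrac23Q^2+O(Q^3),\qquad \int_0^Q\big(1-\sqrt{t\lambda}\big)^2ds=\tfrac4{45}Q^5+O(Q^6).
\end{equation}
For $s>Q$, the inequality $t\lambda>1$ requires $q(s)<1-1/t$. On the interval where the latter holds, $\lambda'=\E[n_s^2(6M_s^2-2)]\le-1$ for small $\varepsilon$. As $t\lambda(Q)-1=O(Q^2)$, the half-line $\Delta_2$ contributes $O(Q^6)$. Since $\chi=1+O(Q)$ on $[0,Q]$, the expansion of $\cD$ follows.

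Next, $1/t=\lambda^*(Q_+)=\E(1-M_{Q_+}^{*2})^2\le1-Q_+/t$, so $Q_+\le2\varepsilon$. Then $\E M_{Q_+}^{*4}=O(\varepsilon^2)$, and the same identity gives $Q_+=\varepsilon+O(\varepsilon^2)$. Apply (\ref{close}) with $T=\max(Q,Q_+)$, and use (\ref{marg}) and (\ref{parab}):
\[
2\big(1+O(\varepsilon)\big)(\bar\alpha-\alpha)\ge\frac1t\int_0^{\min(Q,Q_+)}\big(1-\sqrt{t\lambda}\big)^2ds=\frac4{45}\varepsilon^5+O(\varepsilon^6).
\]
Theorem \ref{main} gives the opposite inequality.
\end{proof}

By (\ref{parab}), the first-order gap (\ref{fw}) is asymptotic to $\varepsilon^4/12$, one order larger than the true error.

\section{Mixed $p$-spin models}

Proposition \ref{clock} concerns only the one-body problem, so it applies to other interactions. Consider a Hamiltonian with covariance $N\xi(q_{12})$, where $\xi(q)=\sum_{p\ge2}\beta_p^2q^p$ is entire and nonzero. Put $T_0=\xi'(1)$ and $\kappa=(\xi')^{-1}$. The Parisi formula \cite{pan} says that $\alpha$ is the minimum, over paths with values in $[0,T_0]$, of
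\[
\cP(Q)=\log2+\frac{\xi(1)}2-\psi(Q)+\frac12\int_0^1\!du\int_0^{Q(u)}\kappa(r)\,dr .
\]
For any such path and any clock, define
\[
\cD(Q,\tau)=\frac12\int_0^\infty\chi(1-\sqrt{\tau'})^2+\frac12\int_0^1\!du\Big[\int_Q^{\tau(Q)}\big(q(Q)-\tilde q\big)+\max_{r\in[0,T_0]}\int_Q^r(\tilde q-\kappa)\Big].
\]
For $\tau(s)=s$ this is exactly the gap of \cite[Theorem 3]{uninv}. For every clock it depends only on the trial path. The next result needs neither self-consistency nor any information on the support of the Parisi measure.

\begin{theorem}
There is $C=C(\xi,h)$ such that every path with values in $[0,T_0]$ satisfies
\[
\frac1C\inf_\tau\cD(Q,\tau)\ \le\ \cP(Q)-\alpha\ \le\ \inf_\tau\cD(Q,\tau).
\]
\end{theorem}

\begin{proof}
The right inequality follows from Proposition \ref{clock}. For the left one, note that (\ref{split}) and (\ref{close}) hold as before with $U^*(r)=\int_0^r(q^*-\kappa)$, by \cite[Theorem 2]{uninv}. The identity clock gives a bounded $\cD$, so we may assume that $\cE$ is small. Take $T=T_0+2$. On $[0,T]$ the function $\lambda^*$ is Lipschitz and bounded away from zero.

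If $h=0$, put $s_1=0$; then $q(0)=q^*(0)=0$. If $h>0$, fix $s_1\in(0,T_0/2)$ such that $q^*-\kappa\ge q^*(0)/2>0$ on $[0,2s_1]$. Define $\tau=(q^*)^{-1}\circ q$ on $[s_1,T_0+1]$. Extend it linearly on $[0,s_1]$ and with slope one beyond $T_0+1$.

By (\ref{close}), this is a well-defined clock for small $\cE$, and $|\tau(s)-s|\le C\sqrt\cE$. On $[s_1,T_0+1]$ we have $\tau'=\lambda/\lambda^*(\tau)$, so
\[
|1-\sqrt{\tau'}|\le C\big|\sqrt\lambda-\sqrt{\lambda^*}\big|+C\sqrt\cE .
\]
On $[0,s_1]$ we have $|\tau'-1|\le C\sqrt\cE$. Hence the first term of $\cD(Q,\tau)$ is at most $C\cE$. So is the second, because both its integrand and the length of its interval are $O(\sqrt\cE)$.

Finally, $\tilde q=q^*$ on $[\tau(s_1),T_0]$. If $h>0$, then on $[0,\tau(s_1)]$ we have $|\tilde q-q^*|\le C\sqrt\cE$, so $0\le\tilde q-\kappa\le2(q^*-\kappa)$ there for small $\cE$. The maximum in $\cD(Q,\tau)$ is therefore at most $2(\max U^*-U^*(Q))$. By (\ref{split}), it contributes at most $2\cE$.
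\end{proof}

\section{Outlooks and conclusions}

The potential discarded in the mechanical analogy can be estimated from the free motion alone. Its time integral is at most twice the quantity $\cD$, which measures how far the trial solution is from marginal stability. Every level of replica symmetry breaking therefore encloses the pressure from both sides. In the spin glass phase, under the condition on the end weights in Theorem \ref{eff}, the width of the enclosure is comparable to the true error.

Theorem \ref{main} contains no unspecified constant and remains useful at zero temperature. The comparison constants in Sections 6 and 7, however, depend on the temperature, and we have not shown that they can be taken uniform. It would also be interesting to let the clock depend on the local field, which might give lower bounds converging faster than $K^{-4}$.

\section*{Appendix: Stability of the optimal martingale}

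We prove Lemma \ref{stab}. Let $Y_s=h+W_s+\int_0^smR$. It\^o's formula and the Parisi equation give
\[
f(0,h)=\E\log\cosh Y_T-\frac12\int_0^Tm\,\E R_s^2\,ds+\frac{b^2}2,\qquad b^2=\int_0^Tm\,\E\big(R_s-f'(s,Y_s)\big)^2ds .
\]
Since $R$ is a martingale, $\E[R_TY_T]=\E[R_T(h+W_T)]+\int_0^Tm\,\E R_s^2\,ds$. The last term of (\ref{gap}) equals $\frac12\int_0^Tm\,\E R_s^2\,ds$. Therefore
\[
\cG(Q,R)=\E\big[\log\cosh Y_T+I(R_T)-R_TY_T\big]+\frac{b^2}2 .
\]
If $R=M$, then $Y=X$ and both terms vanish. In general, $I''\ge1$ shows that the first term is at least $a^2/2$, where $a^2=\E(R_T-\tanh Y_T)^2$.

Next, $0\le m\le1$ and $0<f''\le1$ imply
\[
|Y_s-X_s|\le\int_0^sm\,|R_r-f'(r,Y_r)|\,dr+\int_0^s|Y_r-X_r|\,dr .
\]
By Gronwall's lemma and the Cauchy-Schwarz inequality, $\|Y_T-X_T\|_2\le\sqrt Te^Tb$. Since $M_T=\tanh X_T$, we obtain
\[
\E(R_T-M_T)^2\le\big(a+\sqrt Te^Tb\big)^2\le(1+Te^{2T})(a^2+b^2)\le2(1+Te^{2T})\,\cG(Q,R).\qquad\square
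\]

\end{document}
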